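\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\thr}{\operatorname{th}}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Out}{\operatorname{out}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Exact semi-degree thresholds for cycle factors in oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keevash, K\"uhn and Osthus (2009) proved that every large $n$-vertex oriented graph $G$ with $\delta^0(G)\ge(3n-4)/8$ has a directed Hamilton cycle. Lo (2025) showed that $\delta^0(G)\ge(3/8+\varepsilon)n$ forces a $C_\ell$-factor once $\ell$ is large in terms of $\varepsilon$. We determine the minimum semi-degree threshold for $C_\ell$-factors exactly for all but finitely many $\ell$: it is $\lceil(3n-4)/8\rceil$.

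More generally, let $F$ be a disjoint union of at most $cn$ arbitrarily oriented cycles with $n$ vertices in total, where $c>0$ is an absolute constant. If $F$ has at most $cn$ sinks, then its threshold is exactly $\lceil(3n-4-3\sigma)/8\rceil$, where $\sigma$ is the largest size of an independent set consisting of sources and sinks. With no restriction on the orientation, $\delta^0(G)\ge 3n/8$ forces a copy of $F$, and this is best possible for every large $n$.
\end{abstract}

\maketitle
\noindent 2020 Mathematics Subject Classification: \texttt{05C20, 05C35, 05C38, 05C70}

\section{Introduction}\label{sec:intro}

We start with the few definitions needed to state the results (see also Section~\ref{sec:notation}). An \emph{oriented graph} is an orientation of a simple graph. Its \emph{minimum semi-degree} $\delta^0(G)$ is the least in-degree or out-degree of a vertex. An \emph{oriented cycle} is any orientation of a cycle, and $C_\ell$ is the directed cycle of length $\ell$. An oriented path or cycle is \emph{anti-directed} if it has no directed subpath with two edges.

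An \emph{oriented $2$-factor} of order $n$ is a disjoint union of oriented cycles with $n$ vertices in total. It is a \emph{$C$-factor} if all its cycles are copies of $C$. For an oriented $2$-factor $F$ of order $n$, let $\thr(F)$ be the least integer $d$ such that every $n$-vertex oriented graph $G$ with $\delta^0(G)\ge d$ contains $F$. Earlier work on this threshold falls into two groups.

\medskip
\noindent\textbf{1. Hamilton cycles}
\medskip

H\"aggkvist \cite{Hag} found oriented graphs of semi-degree about $3n/8$ whose vertices cannot be covered by disjoint directed cycles. Kelly, K\"uhn and Osthus \cite{KKO1} proved that $3/8$ is the correct constant for directed Hamilton cycles. Keevash, K\"uhn and Osthus \cite{KeKO} then showed that $\thr(C_n)=\lceil(3n-4)/8\rceil$ for large $n$, which answered a question of Thomassen. Kelly \cite{Kelly} proved that $(3/8+o(1))n$ suffices for every orientation of a Hamilton cycle, and Wang, Wang and Zhang \cite{WWZ} lowered this to the sharp bound $(3n-1)/8$.

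\medskip
\noindent\textbf{2. Cycle factors}
\medskip

Less is known when $F$ has many cycles. Keevash and Sudakov \cite{KS} showed that $\delta^0(G)\ge(1/2-o(1))n$ gives disjoint directed cycles of any prescribed lengths, provided that a constant number of vertices may stay uncovered. Li and Molla \cite{LM} found $C_3$-factors in large regular tournaments. Chen, Lu, Wang and Zhang \cite{CLWZ} extended the results on triangles to blow-ups of $C_3$ by transitive tournaments. For $\ell\ge4$, Wang, Yan and Zhang \cite{WYZ} obtained $C_\ell$-factors, again at semi-degree $(1/2-o(1))n$.

The closest result to ours is due to Lo \cite{Lo}. He proved that for every $\varepsilon>0$ and every oriented cycle $C$ that is long enough in terms of $\varepsilon$, the threshold for a $C$-factor is at most $(3/8+\varepsilon)n$. For anti-directed $C$, Chen \cite{Chen} obtained the bound $(1/3+o(1))n$. The analogous problem in digraphs was studied by Molla and Treglown \cite{MT}. For each fixed $\ell\ge4$, these results leave a gap of linear size in the following question.

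\begin{question}\label{q:main}
What is the minimum semi-degree that forces a $C_\ell$-factor in an oriented graph?
\end{question}

We answer it exactly for all but finitely many $\ell$. In fact the cycles may have different lengths and need not be directed. Call a vertex of $F$ a \emph{switch} if it is a source or a sink, and let $\sigma(F)$ be the largest number of pairwise non-adjacent switches.

\begin{theorem}\label{thm:exact}
There exists $c>0$ such that every oriented $2$-factor $F$ of order $n$ with at most $cn$ cycles and at most $cn$ sinks satisfies
\[
\thr(F)=\left\lceil\frac{3n-4-3\sigma(F)}{8}\right\rceil .
\]
\end{theorem}

To our knowledge, this formula is new even for a single cycle that is not directed. The next theorem drops the restriction on sinks.

\begin{theorem}\label{thm:universal}
There exists $c>0$ such that every $n$-vertex oriented graph $G$ with $\delta^0(G)\ge3n/8$ contains every oriented $2$-factor of order $n$ with at most $cn$ cycles.
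\end{theorem}

Only long anti-directed pieces can raise the threshold above that of directed cycles.

\begin{theorem}\label{thm:refined}
There exists $c>0$ such that the following holds for every oriented $2$-factor $F$ of order $n$ with at most $cn$ cycles.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $F$ has no anti-directed cycle on more than $cn$ vertices, then $\thr(F)\le\lceil(3n-1)/8\rceil$.
\item If $F$ has no anti-directed path on more than $cn$ vertices, then
\[
\thr(F)\le\lceil(3n-4-3\min\{\sigma(F),cn\})/8\rceil.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:exact} contains the theorem of \cite{KeKO}. Theorem~\ref{thm:universal} for even $n$ and Theorem~\ref{thm:refined}(i) for odd $n$ together contain the Hamilton cycle theorem of \cite{WWZ}. Taking $\ell_0=\lceil1/c\rceil$ in Theorems~\ref{thm:exact} and~\ref{thm:refined}(ii), we get our answer to Question~\ref{q:main}.

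\begin{corollary}\label{cor:main}
There exists $\ell_0$ such that for all $\ell\ge\ell_0$ and $n\in\ell\mathbb N$, the threshold for a $C_\ell$-factor is $\lceil(3n-4)/8\rceil$. If $C$ is any other orientation of the $\ell$-cycle and $n\ge\ell_0\ell$, then $\delta^0(G)\ge\frac38(1-1/\ell)n$ already forces a $C$-factor.
\end{corollary}

Some lower bound on $\ell$ is necessary (see Section~\ref{sec:remarks}). Our $\ell_0$ is large, and we do not settle Question~\ref{q:main} for $\ell<\ell_0$. The sharpness of the theorems comes from two variants of H\"aggkvist's construction.

\begin{proposition}\label{prop:lower}
Every oriented $2$-factor $F$ of sufficiently large order $n$ satisfies $\thr(F)\ge\lceil(3n-4-3\sigma(F))/8\rceil$.
\end{proposition}

\begin{proposition}\label{prop:anti}
For every sufficiently large $n$, some $n$-vertex oriented graph $G$ with $\delta^0(G)\ge\lceil3n/8\rceil-1$ has no anti-directed cycle on more than $3n/4+6$ vertices.
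\end{proposition}

Thus Theorem~\ref{thm:universal} is sharp for every large $n$. Take an anti-directed Hamilton cycle if $n$ is even, and an anti-directed $(n-3)$-cycle together with a triangle if $n$ is odd.

Our proof follows the strategy of Chen, Lu, Wang and Zhang \cite{CLWZ}. They show that a graph without the required factor is close to a blow-up of $C_3$, and they clean up the resulting partition. The exact degree condition then gives a matching of reversed edges, each of which transfers one unit between two classes. A small linear system balances the classes, and the rest of the factor is found in the blow-up. We carry out this programme for a blow-up of $C_4$, where the switches of $F$ are a second source of transfers.

Several other ideas are borrowed. The four-class structure and the use of its atypical edges go back to \cite{Hag,KKO1,KeKO}; see also \cite{WWZ}. In the non-extremal case we replace the absorption argument of \cite{CLWZ} by Lo's idea \cite{Lo} of partitioning the graph into small parts that inherit a Hamiltonicity condition.

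\medskip
\textbf{Organization.} Sections~\ref{sec:notation} and~\ref{sec:pre} contain notation and tools. Section~\ref{sec:main} states five lemmas and deduces the theorems from them. Sections~\ref{sec:nonext}--\ref{sec:many} prove these lemmas, and Section~\ref{sec:remarks} discusses what remains open. The two constructions are in the appendix.

\section{Notation}\label{sec:notation}

The edge directed from $u$ to $v$ is written $uv$; it has \emph{tail} $u$ and \emph{head} $v$. We write $d^+(v,S)$ and $d^-(v,S)$ for the numbers of out-neighbors and in-neighbors of $v$ in $S$. For sets $S,T$, not necessarily disjoint, $e(S,T)$ is the number of edges with tail in $S$ and head in $T$. Distances and components refer to the underlying graph. Constants in a hierarchy $\alpha\ll\beta$ are chosen from right to left, and constants hidden by $O(\cdot)$ are absolute.

A pair $(S,T)$ of vertex sets of an $m$-vertex oriented graph $H$ is \emph{wide} if $|S|,|T|\ge m/4$ and $|S|+|T|\ge m$. Put
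\[
\lambda(H)=\min\{e(S,T)/m^2:(S,T)\text{ is wide}\},\qquad \bar\delta(H)=\delta^0(H)/m.
\]

Let $F$ be an oriented $2$-factor. It has equally many sinks and sources, and we denote this number by $s(F)$. A vertex that is not a switch is \emph{ordinary}. A \emph{run} is a component of the subgraph induced by the switches. Sinks and sources alternate along a run. A run is \emph{heavy} if it has more sinks than sources, that is, if it is a path (possibly a single vertex) that begins and ends with a sink. A run with $a$ sinks and $b$ sources has independence number $\max\{a,b\}$, so
\begin{equation}\label{eq:sigma}
\sigma(F)=s(F)+(\text{number of heavy runs})\le2s(F).
\end{equation}

We shall give vertices \emph{labels} in $\mathbb Z_4$. If $V(G)$ is partitioned into $V_0,V_1,V_2,V_3$, then the vertices of $V_p$ have label $p$. A label, and any vertex carrying it, has an \emph{in-side} and an \emph{out-side}:
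\[
\begin{array}{c|cccc}
p&0&1&2&3\\\hline
\In(p)&0&0&1&1\\
\Out(p)&0&1&1&0
\end{array}
\]
An edge has \emph{type} $(p,q)$ if its tail has label $p$ and its head has label $q$. It is \emph{special} if $\Out(p)\ne\In(q)$, and it is a \emph{return edge} if $\Out(p)=1$ and $\In(q)=0$. The \emph{side} of a non-special edge is the common value $\Out(p)=\In(q)$. There are three kinds of non-special edges:
\begin{itemize}
\item \emph{forward} edges, of type $(p,p+1)$;
\item \emph{inner} edges, of type $(0,0)$ or $(2,2)$;
\item \emph{diagonal} edges, of type $(1,3)$ or $(3,1)$.
\end{itemize}
In an anti-directed path without special edges, all edges have the same side.

\section{Preliminaries}\label{sec:pre}

An $m$-vertex digraph is a \emph{robust $(\nu,\tau)$-outexpander} if, for every set $S$ with $\tau m<|S|<(1-\tau)m$, at least $|S|+\nu m$ vertices have at least $\nu m$ in-neighbors in $S$. We use two theorems on Hamilton cycles. A regularity-free treatment of the first was recently given by DeBiasio \cite{DeB}.

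\begin{theorem}[Taylor \cite{Taylor}]\label{thm:taylor}
Let $1/m\ll\nu\le\tau\ll\eta<1$. Every $m$-vertex robust $(\nu,\tau)$-outexpander $H$ with $\delta^0(H)\ge\eta m$ contains every orientation of a Hamilton cycle.
\end{theorem}

\begin{theorem}[Kelly \cite{Kelly}]\label{thm:kelly}
Let $1/m\ll\alpha$. Every $m$-vertex oriented graph $H$ with $\bar\delta(H)\ge3/8+\alpha$ contains every orientation of a Hamilton cycle.
\end{theorem}

Short cycles appear at a lower semi-degree.

\begin{lemma}[\cite{KKO2,Shen}]\label{lem:short}
Let $1/m\ll1/L$. Every $m$-vertex oriented graph $H$ with $\bar\delta(H)\ge0.36$ contains every oriented cycle of length at most $L$.
\end{lemma}

Indeed, Kelly, K\"uhn and Osthus \cite{KKO2} showed that $\bar\delta(H)\ge1/3+o(1)$ forces every oriented cycle of fixed length at least $4$. Shen \cite{Shen} showed that minimum out-degree $0.355m$ forces $C_3$. Finally, an independent set has at most $m-2\delta^0(H)<\delta^0(H)$ vertices. So every out-neighborhood contains an edge, which gives a transitive triangle.

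Hoeffding's inequality \cite{Hoe} states the following. In a uniform sample of size $x$ from a set $V$, with or without replacement, the proportion of elements in a fixed set $Y$ differs from $|Y|/|V|$ by more than $\varepsilon$ with probability at most $2e^{-2\varepsilon^2x}$. We use it to show that random subsets inherit $\lambda$. The argument is a standard one in property testing \cite{GGR}, and inheritance of expansion is also studied in \cite{DeB}. We give a proof because we need a polynomial error term.

\begin{lemma}\label{lem:sample}
Let $x$ be sufficiently large, let $H$ be an oriented graph on $m\ge x$ vertices, and let $X$ be a uniformly random $x$-subset of $V(H)$. With probability at least $1-2/x$,
\[
\bar\delta(H[X])\ge\bar\delta(H)-10x^{-1/6}\quad\text{and}\quad\lambda(H[X])\ge\lambda(H)-10x^{-1/6}.
\]
\end{lemma}

\begin{proof}
Suppose first that $m\le2x$. We show that each parameter drops by at most $x^{-1/6}$ with probability at least $1-1/x$. Put $\varepsilon=m^{-1/5}$ and $k=\lceil\sqrt m\rceil$. For every sequence $w_1,\dots,w_k$ of vertices and every $0\le j\le k$, consider the set of vertices $v$ with $vw_i\in E(H)$ for at most $j$ indices $i$. Consider also the analogous set for the edges $w_iv$. There are at most $2(k+1)m^k$ such sets $Y$. By Hoeffding's inequality, with probability at least $1-1/x$ all of them satisfy
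\begin{equation}\label{eq:split}
\bigl||Y\cap X|/x-|Y|/m\bigr|\le\varepsilon.\end{equation}
Assume this. Constant sequences show that $\bar\delta(H[X])\ge\bar\delta(H)-\varepsilon$.

Let $(S,T)$ be a wide pair of $H[X]$. By Hoeffding's inequality again, there are $w_1,\dots,w_k\in T$ such that $f(v)=|\{i:vw_i\in E(H)\}|/k$ is within $\varepsilon$ of $d^+(v,T)/|T|$ for all $v\in V(H)$. Let $S'$ consist of the $\lceil|S|m/x\rceil$ vertices of $H$ with the smallest values of $f$. For $0\le z<1$ and $Y=\{v:f(v)\le z\}$, inequality \eqref{eq:split} gives
\[
\frac{|S'\setminus Y|}{m}=\max\Bigl\{0,\frac{|S'|-|Y|}{m}\Bigr\}\le\frac{|S\setminus Y|}{x}+2\varepsilon.
\]
Integrating over $z$ yields $\frac1m\sum_{S'}f\le\frac1x\sum_Sf+2\varepsilon$. Hence $e(S',T)/(mx)\le e(S,T)/x^2+4\varepsilon$. The symmetric argument, with $w_1,\dots,w_k$ taken from $S'$, gives a set $T'$ of $\lceil|T|m/x\rceil$ vertices with $e(S',T')/m^2\le e(S',T)/(mx)+4\varepsilon$. The pair $(S',T')$ is wide in $H$, and $8\varepsilon\le x^{-1/6}$. This settles the case $m\le2x$.

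In general, generate $X$ through nested random subsets of sizes $2^jx<m$, for $j$ decreasing to $0$. The failure probabilities sum to at most $2/x$, and the losses sum to at most $\sum_{j\ge0}(2^jx)^{-1/6}\le10x^{-1/6}$.
\end{proof}

\begin{lemma}\label{lem:all}
Let $m$ be sufficiently large. Every $m$-vertex oriented graph $H$ with $\bar\delta(H)\ge0.4$ contains every oriented path and every oriented cycle on at most $m$ vertices.
\end{lemma}

\begin{proof}
It suffices to consider a cycle, of length $x$ say. If $x$ exceeds a large constant, then Lemma~\ref{lem:sample} gives an $x$-set $X$ with $\bar\delta(H[X])\ge0.39$, and Theorem~\ref{thm:kelly} applies. Otherwise use Lemma~\ref{lem:short}.
\end{proof}

\section{Proofs of Theorems \ref{thm:exact}, \ref{thm:universal}, and \ref{thm:refined}}\label{sec:main}

This section reduces the theorems to five lemmas. The first covers graphs in which no wide pair is sparse.

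\begin{lemma}\label{lem:nonext}
Let $1/n\ll\xi\ll\mu\ll1$. Every $n$-vertex oriented graph $G$ with $\delta^0(G)\ge0.37n$ and $\lambda(G)\ge\mu$ contains every oriented $2$-factor of order $n$ with at most $\xi n$ cycles.
\end{lemma}

\begin{definition}\label{def:ext}
Let $G$ be an $n$-vertex oriented graph. A partition $(V_0,V_1,V_2,V_3)$ of $V(G)$ is \emph{$\gamma$-extremal} if we can declare at most $\gamma n$ vertices \emph{bad}, and the others \emph{good}, so that the following hold.
\begin{enumerate}[label=\upshape(EP\arabic*),leftmargin=4em,series=EP]
\item\label{EP1} $\bigl||V_p|-n/4\bigr|\le\gamma n$ for all $p\in\mathbb Z_4$, and $e(V_1,V_3),e(V_3,V_1)\ge(1/32-\gamma)n^2$.
\item\label{EP2} Every good $v\in V_p$ has $d^+(v,V_{p+1})\ge|V_{p+1}|-\gamma n$ and $d^-(v,V_{p-1})\ge|V_{p-1}|-\gamma n$. If $p$ is even, then also $d^+(v,V_p),d^-(v,V_p)\ge n/8-\gamma n$.
\end{enumerate}
It is \emph{$\gamma$-superextremal} if in addition the following hold.
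\begin{enumerate}[label=\upshape(EP\arabic*),leftmargin=4em,resume=EP]
\item\label{EP3} Every vertex is the tail of at least $n/2000$ non-special edges and the head of at least $n/2000$ non-special edges.
\item\label{EP4} $|V_1|\ge|V_3|$. If $|V_1|>|V_3|$, then every vertex lies in at most $n/500$ return edges.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:structure}
Let $1/n\ll\mu\ll\gamma\ll1$. Every $n$-vertex oriented graph $G$ with $\delta^0(G)\ge(3/8-\mu)n$ and $\lambda(G)<\mu$ has a $\gamma$-superextremal partition.
\end{lemma}

The exact degree conditions are used only in the next lemma.

\begin{lemma}\label{lem:special}
Let $1/n\ll\gamma\ll1$, and let $G$ be an $n$-vertex oriented graph with a $\gamma$-superextremal partition.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $\sigma\ge0$ is an integer and $8\delta^0(G)\ge3n-4-3\sigma$, then $G$ has a matching of $\max\{0,|V_1|-|V_3|-\sigma\}$ return edges.
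\item If $k\in\{1,2\}$ and $8\delta^0(G)\ge3n-2+k$, then $G$ has a matching of $k$ special edges.
\end{enumerate}
\end{lemma}

The last two lemmas turn such matchings into copies of $F$. In both, $1/n\ll\xi\ll\gamma\ll\beta\ll1$, the graph $G$ is an $n$-vertex oriented graph with a $\gamma$-superextremal partition, and $F$ is an oriented $2$-factor of order $n$ with at most $\xi n$ cycles.

\begin{lemma}\label{lem:few}
If $s(F)\le\beta n$ and $G$ has a matching of $\max\{0,|V_1|-|V_3|-\sigma(F)\}$ return edges, then $G$ contains $F$.
\end{lemma}

Put $k(F)=2$ if $F$ has an anti-directed cycle on more than $\xi n$ vertices. Put $k(F)=0$ if $F$ has no anti-directed path on more than $\xi n$ vertices, and put $k(F)=1$ otherwise.

\begin{lemma}\label{lem:many}
If $s(F)>\beta n$ and $G$ has a matching of $k(F)$ special edges, then $G$ contains $F$.
\end{lemma}

\begin{proof}[\textbf{Proofs of Theorems \ref{thm:exact}, \ref{thm:universal}, and \ref{thm:refined}}]
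Choose
\[
1/N\ll\xi\ll\mu\ll\gamma\ll\beta\ll1\quad\text{and}\quad c=\min\{\xi/2,1/N\}.
\]
Since $F$ has at least one and at most $cn$ cycles, $n\ge N$. The lower bound in Theorem~\ref{thm:exact} is Proposition~\ref{prop:lower}. For the upper bounds, let $G$ be an $n$-vertex oriented graph whose minimum semi-degree is at least the stated value. In every case, using \eqref{eq:sigma} for Theorem~\ref{thm:exact}, we have
\[
8\delta^0(G)\ge3n-4-3\min\{\sigma(F),\xi n\}.
\]
In particular $\delta^0(G)\ge(3/8-\mu)n$. By Lemmas~\ref{lem:nonext} and~\ref{lem:structure}, we may assume that $G$ has a $\gamma$-superextremal partition.

If $s(F)\le\beta n$, then $G$ contains $F$ by Lemmas~\ref{lem:special}(i) and~\ref{lem:few}. This completes the proof of Theorem~\ref{thm:exact}.

Suppose that $s(F)>\beta n$. In Theorem~\ref{thm:universal} we have $8\delta^0(G)\ge3n$. In Theorem~\ref{thm:refined}(i) we have $k(F)\le1$ and $8\delta^0(G)\ge3n-1$. In Theorem~\ref{thm:refined}(ii) we have $k(F)=0$. So in each case $G$ has a matching of $k(F)$ special edges, by Lemma~\ref{lem:special}(ii). Lemma~\ref{lem:many} now gives a copy of $F$.
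\end{proof}

\section{Proof of Lemma \ref{lem:nonext}}\label{sec:nonext}

We remove the short cycles greedily and give each long cycle its own vertex set.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:nonext}}]
Choose $\xi\ll1/L\ll\nu\ll\tau\ll\mu$, and let $F$ be the given oriented $2$-factor.

\begin{claim}\label{clm:ham}
Every oriented graph $H$ on $m\ge L$ vertices with $\bar\delta(H)\ge0.36$ and $\lambda(H)\ge\mu/2$ contains every orientation of a Hamilton cycle.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:ham}]
By Theorem~\ref{thm:taylor}, it suffices to show that $H$ is a robust $(\nu,\tau)$-outexpander. Suppose that $S$ violates the definition. Let $T$ be the set of vertices with fewer than $\nu m$ in-neighbors in $S$. Then $|T|>m-|S|-\nu m>0$ and $e(S,T)\le\nu m^2$.

Counting edges with tail in $S$ gives $m-|T|\ge(0.36-\nu/\tau)m$, so $|S|\ge m/4$. The in-degree of a vertex of $T$ shows that $m-|S|\ge(0.36-\nu)m$, so $|T|\ge m/4$. Adding at most $\nu m$ vertices to $T$ produces a wide pair. Hence $\lambda(H)\le2\nu$, a contradiction.
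\end{proof}

The cycles of $F$ of length less than $L$ have at most $L\xi n$ vertices in total. Embed them one after another using Lemma~\ref{lem:short}. Let $W$ be the set of vertices used, and put $G'=G-W$. Then $\bar\delta(G')\ge0.37-L\xi$. Adding $W$ to both sets of a wide pair of $G'$ gives a wide pair of $G$, so $\lambda(G')\ge\mu-2L\xi$.

Assign the family of remaining cycles to $V(G')$, and split recursively as follows. Suppose that at least two cycles, of total length $m$, are assigned to an $m$-set $U$. If one of them has length at least $m/3$, separate it from the others. Otherwise divide them greedily into two subfamilies, each of total length at most $2m/3$. Partition $U$ at random into two sets whose sizes are the total lengths of the two subfamilies. Both sizes are at least $L$. So there is an outcome in which both sets satisfy the conclusion of Lemma~\ref{lem:sample} for $H=G[U]$. Assign the subfamilies to these sets.

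In the end each cycle has its own set $X$. Consider the chain of sets leading from $V(G')$ to $X$. All its members have size at least $L$, and each step except possibly the last multiplies the size by at most $2/3$. Along the chain, each of $\bar\delta$ and $\lambda$ therefore drops by at most
\[
10L^{-1/6}\Bigl(1+\sum_{j\ge0}(2/3)^{j/6}\Bigr)\le200L^{-1/6}.
\]
Claim~\ref{clm:ham} applies to every $G[X]$ and gives the remaining cycles.
\end{proof}

\section{Proofs of Lemmas \ref{lem:structure} and \ref{lem:special}}\label{sec:structure}

Throughout this section $\delta=\delta^0(G)$ and $n_p=|V_p|$. The first step below is a version of the stability argument in \cite{KKO1,KeKO}.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:structure}}]
Choose $\mu\ll\gamma'\ll\gamma$.

\medskip
\textbf{Step 1. Find a $\gamma'$-extremal partition.}
\medskip

Take a wide pair $(S,T)$ with $e(S,T)\le\mu n^2$. By shrinking the sets, we may assume that $|S|+|T|=n$. Put
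\[
V_0=S\setminus T,\qquad V_1=V(G)\setminus(S\cup T),\qquad V_2=T\setminus S,\qquad V_3=S\cap T,
\]
so that $n_1=n_3$. The set $V_3$ spans at most $\mu n^2$ edges, and its vertices have total degree at least $2\delta$. Hence $n_3\le n/4+O(\mu n)$. Averaging out-degrees over $S$ and in-degrees over $T$ gives $n_0+n_1,\,n_1+n_2\ge\delta-4\mu n$. In particular $n_0,n_2\ge n/9$.

Now average out-degrees over $V_0$ and in-degrees over $V_2$. We obtain
\begin{equation}\label{eq:tight}
\delta\le n_0/2+n_1+9\mu n\quad\text{and}\quad\delta\le n_2/2+n_1+9\mu n.
\end{equation}
Their sum is $2\delta\le n/2+n_1+18\mu n$, so $n_1=n_3=n/4+O(\mu n)$. Then \eqref{eq:tight} shows that $n_0$ and $n_2$ are also $n/4+O(\mu n)$. Both inequalities in \eqref{eq:tight} are therefore tight up to $O(\mu n)$. Consequently, up to $O(\mu n^2)$ edges, $G$ contains all edges from $V_0$ to $V_1$ and from $V_1$ to $V_2$, and $G[V_0]$ and $G[V_2]$ are tournaments.

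The bound on $n_3$ is tight as well. So all but $O(\mu n^2)$ pairs with exactly one vertex in $V_3$ are adjacent. Edges from $V_0$ to $V_3$ and from $V_3$ to $V_2$ go from $S$ to $T$. Hence, up to $O(\mu n^2)$ edges, $G$ contains all edges from $V_2$ to $V_3$ and from $V_3$ to $V_0$. Moreover,
\[
e(V_3,V_1)\ge n_3(\delta-n_0)-\mu n^2=(1/32-O(\mu))n^2,
\]
and in-degrees give the same bound for $e(V_1,V_3)$.

For $v\in V_0$ we have $d^+(v,V_0)\ge n/8-O(\mu n)-d^+(v,T)$, while the average of $d^+(v,V_0)$ is at most $n_0/2$. Therefore $\sum_{v\in V_0}|d^+(v,V_0)-n/8|=O(\mu n^2)$. As $G[V_0]$ is nearly a tournament, the same holds for in-degrees. The argument for $V_2$ is symmetric. By Markov's inequality, the partition is $\gamma'$-extremal.

\medskip
\textbf{Step 2. Move vertices to obtain \ref{EP3} and \ref{EP4}.}
\medskip

A label is determined by its two sides, and all four combinations occur. Give every bad vertex the out-side that agrees with the in-side of at least half of its out-neighbors. Choose its in-side symmetrically, and move it to the corresponding class. Adding $2$ to all labels preserves \ref{EP1}--\ref{EP3}, so we may assume that $n_1\ge n_3$.

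While $n_1>n_3$, apply one of the following moves if possible.
\begin{itemize}
\item If $v$ is the tail of at least $n/1000$ return edges, change its out-side from $1$ to $0$.
\item If $v$ is the head of at least $n/1000$ return edges, change its in-side from $0$ to $1$.
\end{itemize}
In both cases declare $v$ bad. Since $n_1-n_3=\sum_v(\Out(v)-\In(v))$, each move lowers $n_1-n_3$ by one. So there are $O(\gamma'n)$ moves, and the final partition is $\gamma$-extremal and satisfies \ref{EP4}.

When its out-side was last set, each vertex was the tail of at least $n/1000$ non-special edges. It loses $O(\gamma'n)$ of them afterwards. The same holds for heads, so \ref{EP3} follows.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:special}}]
(i) We may assume that $t=n_1-n_3-\sigma\ge1$. Let $m$ be the number of return edges, that is, of edges from $V_1\cup V_2$ to $V_0\cup V_1$. Average the in-degrees over $V_0$, the out-degrees over $V_2$, and the total degrees over $V_1$. This gives
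\[
\delta\le\frac{n_0-1}2+n_3+\frac m{n_0},\qquad
\delta\le\frac{n_2-1}2+n_3+\frac m{n_2},\qquad
2\delta\le n-n_1+\frac{2m}{n_1}.
\]
Since every $n_p\ge n/5$, twice the sum of these inequalities yields
\[
8\delta\le3n-2-3(n_1-n_3)+40m/n.
\]
Thus $40m/n\ge3t-2\ge t$. The vertices of a maximal matching $M$ of return edges meet every return edge. By \ref{EP4}, $2|M|\cdot n/500\ge m\ge tn/40$, and so $|M|\ge t$.

(ii) Edges between $V_0$ and $V_2$ are special, and so are edges inside $V_1$ or inside $V_3$. If $G$ has no special edge, then the total degree of one vertex from each class gives
\begin{equation}\label{eq:four}
8\delta\le(n-1-n_2)+(n-n_1)+(n-1-n_0)+(n-n_3)=3n-2.
\end{equation}
If $G$ has no two disjoint special edges, then they form a star or a triangle. So $G-z$ has at most one special edge for some vertex $z$. Use vertices of $G-z$ that avoid this edge, and replace each $n_p$ in \eqref{eq:four} by $|V_p\setminus\{z\}|$. We obtain $8\delta\le3n-1$.
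\end{proof}

\section{Proof of Lemma \ref{lem:few}}\label{sec:few}

We first reduce the embedding problem to a labeling problem. The reduction is used again in Section~\ref{sec:many}.

\begin{definition}\label{def:plan}
A \emph{plan} for $F$ consists of a labeling $\phi:V(F)\to\mathbb Z_4$ and an embedding of some vertex-disjoint subpaths of $F$ onto vertex-disjoint oriented paths of $G$. We call these paths \emph{anchors}, in both $F$ and $G$. We require the following.
\begin{enumerate}[label=\upshape(P\arabic*),leftmargin=4em]
\item\label{P1} $|\phi^{-1}(p)|=|V_p|$ for every $p$.
\item\label{P2} The embedding preserves labels, the ends of the anchors are good, and the anchors cover all bad vertices.
\item\label{P3} Every edge of $F$ that meets an anchor but does not belong to it is forward, and its other end lies on no anchor.
\item\label{P4} Outside the anchors, $F$ has no special edge, and each component formed by diagonal edges is a single edge or two edges with a common tail.
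\item\label{P5} At most $n/1000$ vertices of $F$ lie on an anchor or on an edge that is not forward.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:embed}
Let $1/n\ll\gamma\ll1$, and let $G$ be an $n$-vertex oriented graph with a $\gamma$-extremal partition. If an oriented $2$-factor $F$ of order $n$ has a plan, then $G$ contains $F$.
\end{lemma}

The proof of Lemma~\ref{lem:embed} closes this section.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:few}}]
Let $M$ be the given matching, and put $s=s(F)$ and $u=|V_1|-|V_3|-|M|$. Then $0\le u\le\sigma(F)$ and $|M|\le2\gamma n$. We construct a plan in three steps.

\medskip
\textbf{Step 1. Use the switches to correct $u$ units of imbalance.}
\medskip

We label $F$ so that exactly $u$ vertices have label $1$, none has label $3$, and every edge is forward or inner. If $u\le s$, give label $1$ to $u$ sinks and label $0$ to all other vertices.

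If $u>s$, choose $u-s$ heavy runs, which is possible by \eqref{eq:sigma}. Give their sinks label $2$, and give the in-neighbors of these sinks label $1$. Give all other sinks label $1$ and all remaining vertices label $0$. The $a$ sinks of a chosen run have $a+1$ in-neighbors: the $a-1$ sources of the run and two ordinary vertices. None of them is adjacent to a sink outside the run. So there are $s+(u-s)=u$ labels $1$. The in-neighbor of each of the two ordinary vertices has label $0$, since a heavy run does not end with a source. Hence every edge has type $(0,0)$, $(0,1)$ or $(1,2)$.

In both cases, at most $4s$ vertices are switches or have a nonzero label. Set aside the edges at these vertices, and one edge from each cycle that is still intact. At most $9\beta n$ edges are set aside. The others form at most $9\beta n$ directed paths on which all labels are $0$. Call these the \emph{blank paths}.

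\medskip
\textbf{Step 2. Cover $M$ and the bad vertices by anchors.}
\medskip

Extend each edge of $M$, and each bad vertex not covered by $M$, to a directed path by adding one good vertex at each end along a non-special edge. By \ref{EP3}, these $O(\gamma n)$ paths can be chosen disjoint. They are our anchors.

A \emph{word} is a sequence of labels along a directed path that begins and ends with $0$. Its \emph{length} is its number of edges. Turn each anchor into a word by extending its label sequence at both ends with forward edges, at least one at each end, until $0$ is reached. This \emph{anchor word} has length at most $11$.

Follow an anchor word from side $0$ at its start to side $0$ at its end. The side changes from $0$ to $1$ exactly at the labels $1$. It changes from $1$ to $0$ exactly at the labels $3$ and at the edges of $M$. So the anchor words together contain exactly $|M|$ more labels $1$ than labels $3$.

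\medskip
\textbf{Step 3. Fill the blank paths with words.}
\medskip

Count the labels used in Step 1 and in the anchor words. Since $u+|M|=|V_1|-|V_3|$, condition \ref{P1} asks for the same number $m$ of further labels $1$ and further labels $3$. Let $m'$ be the number of further labels $2$ that it asks for. Both $m$ and $m'$ are $n/4+O(\beta n)$. Put $x=\lceil100\beta n\rceil$. Besides the anchor words, take
\begin{itemize}
\item $x$ copies of $01231230$;
\item $|m'-m|$ copies of $012230$ if $m'\ge m$, and $|m'-m|$ copies of $0130$ otherwise;
\item $m-2x-|m'-m|$ copies of $01230$.
\end{itemize}
These $m-x$ words supply exactly the missing labels $1$, $2$ and $3$. The length of each is one more than its number of nonzero labels. As $m\le|V_3|\le|V_0|+2\gamma n$, the total length of all words is at most
\[
(n-|V_0|)+(m-x)+O(\gamma n)\le n-99\beta n.
\]

Write the words one after another along the blank paths, with consecutive words sharing their end $0$. When the next word does not fit, move to the next path. This wastes at most $10$ edges per path, and the blank paths have at least $n-9\beta n$ edges. So all words fit.

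Now \ref{P1} holds for $p=1,2,3$, and hence for $p=0$. Conditions \ref{P2}--\ref{P4} hold by construction. The copies of $01230$ cover all but $O(\beta n)$ edges of $F$, which gives \ref{P5}. By Lemma~\ref{lem:embed}, $G$ contains $F$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:embed}}]
Start with the embedding of the anchors. Consider the components formed by the edges of $F$ that are neither forward nor in an anchor. By \ref{P3} they avoid the anchors. By \ref{P4}, each has all labels $0$, or all labels $2$, or consists of diagonal edges. A forward edge changes the parity of the label, so it cannot join two vertices of one component.

Embed these components one at a time. At most two edges leave the current component, and they are forward. If the other end of such an edge is already embedded, then its image is good. By \ref{EP2}, it forbids at most $\gamma n$ vertices of the relevant class. Delete all used and forbidden vertices from $G$. These are at most $n/500$ vertices, and they include all bad vertices.

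What remains of $G[V_0]$, and likewise of $G[V_2]$, has more than $n/5$ vertices and satisfies $\bar\delta\ge0.4$. So Lemma~\ref{lem:all} embeds a component with even labels. By \ref{EP1}, more than $n$ edges remain in each direction between $V_1$ and $V_3$. So we can also embed a diagonal component.

Call the remaining vertices of $F$ \emph{free}. We finish by an exchange argument in the style of Sauer and Spencer \cite{SS}. By \ref{P1}, the embedding extends to a label-preserving bijection $\pi:V(F)\to V(G)$. Choose an extension that maps as many edges as possible to edges of $G$. All edges at free vertices are forward. Moreover, $\pi$ maps the free vertices and their neighbors to good vertices.

Suppose that some edge is not mapped to an edge. It has a free end $x$. There are more than $n/5$ other free vertices $y$ with $\phi(y)=\phi(x)$, and none is adjacent to $x$. Consider exchanging $\pi(x)$ and $\pi(y)$. Apply \ref{EP2} to the images of the two neighbors of $x$: an edge at $x$ fails after the exchange for at most $2\gamma n$ choices of $y$. Apply \ref{EP2} to $\pi(x)$: an edge at $y$ fails for at most $4\gamma n$ choices of $y$. Any other choice of $y$ improves $\pi$, a contradiction.
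\end{proof}

\section{Proof of Lemma \ref{lem:many}}\label{sec:many}

When $F$ has many switches, they alone can correct the class sizes. Special edges are needed only to change sides within a long anti-directed path.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:many}}]
Choose $\xi\ll\zeta\ll\gamma$. By Lemma~\ref{lem:embed}, it suffices to construct a plan.

\medskip
\textbf{Step 1. Cut $F$ into pieces and label them evenly.}
\medskip

Give label $0$ to all vertices of the triangles of $F$. In the rest of $F$, take a maximal set $J$ of ordinary vertices with pairwise distances at least $\zeta^2n$. Then $|J|\le\xi n+\zeta^{-2}\le2\xi n$. The components left after deleting the triangles, $J$ and the neighbors of $J$ are the \emph{pieces}. Each piece is a path or an anti-directed cycle. It therefore has four labelings in which all edges are forward, and these differ by additive constants. A piece is \emph{small} if it has at most $\zeta n$ vertices, and \emph{large} otherwise.

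Give each small piece one of its four labelings, independently and uniformly at random. Consider the set of all vertices in small pieces, the set of sinks of $F$ in small pieces, and the set of sources of $F$ in small pieces. In each set, the number of vertices with a given label has variance at most $\zeta n^2$. By Chebyshev's inequality, we can fix an outcome in which each label occurs on a quarter of each of the three sets, up to an error of $\gamma n$.

There are at most $1/\zeta$ large pieces. The \emph{core} of a large path is obtained by deleting $\lceil\zeta^2n\rceil$ vertices from each end. By the maximality of $J$, it consists of switches. The core of a large cycle is obtained by deleting one edge, its \emph{opening edge}. Every core is an anti-directed path on more than $\xi n$ vertices. Hence there is no large piece if $k(F)=0$, and no large cycle if $k(F)=1$.

If there are large pieces, list the vertices of the cores in order, one core after another. Cut the list at three edges into four intervals of equal size, up to $O(1)$. Keep each cut at distance at least $20$ from the ends of its core. Label the sources in the four intervals by $3,0,1,2$, respectively, and the sinks by $0,1,2,3$. The edges within the intervals are forward. They have side $0$ in the first two intervals and side $1$ in the last two. Extend the labeling from the cores to the large paths so that the remaining edges are forward.

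\medskip
\textbf{Step 2. Join the labelings.}
\medskip

Let $x\in J$. Each neighbor $y$ of $x$ has another neighbor $w$, which lies in a piece. If $\phi(w)$ is even, put $\phi(y)=\phi(w)$. Otherwise give $y$ the even label that makes the edge between $y$ and $w$ forward. If both neighbors of $x$ receive the same label, give this label to $x$. If they receive $0$ and $2$, give $x$ the label that makes both its edges forward. Such a label exists because $x$ is ordinary.

A \emph{break} is one of the three cut edges, or an opening edge whose ends lie in different intervals. Two labeled anti-directed paths meet at each break. Their sides differ at the middle cut and, if that cut lies in a piece that is a cycle, at the opening edge of this cycle. They agree at all other breaks. So the sides differ at no more than $k(F)$ breaks.

We repair the breaks using the following observation. Let $j\in\{0,1\}$.
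\begin{equation}\label{eq:join}
\parbox{0.85\textwidth}{An edge from a vertex of out-side $j$ to a vertex of label $2j$ is forward or inner. So is an edge from a vertex of label $2j$ to a vertex of in-side $j$.}
\end{equation}
If both paths at a break have side $j$, relabel one end of the break by $2j$. By \eqref{eq:join}, both edges at this vertex are now forward or inner.

If the sides differ, take an unused edge $uv$ of the given matching. By \ref{EP3}, there are non-special edges $uu'$ and $v'v$, where $u'$ and $v'$ are distinct unused good vertices outside the matching. Together with $uv$ they form an anti-directed anchor on four vertices. Its two end edges have different sides, because $uv$ is special.

Place this anchor so that each end edge faces the path of its own side. Since directions alternate, we can do so with the middle edge on the break or on an edge next to it. Relabel the four vertices by their classes in $G$. At the end of side $j$, relabel the next vertex so that the edge leaving the anchor is forward, and relabel the vertex after it by $2j$. By \eqref{eq:join}, the two edges at this last vertex are forward or inner.

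Now $F$ has at most two anchors. Outside them it has $O(\xi n)$ inner edges, and all its other edges are forward. Only $O(\zeta n)$ vertices lie outside the small pieces and the cores. Hence each label occurs on $n/4+O(\gamma n)$ vertices, including at least $\beta n/5$ sinks and at least $\beta n/5$ sources.

\medskip
\textbf{Step 3. Cover the bad vertices and correct the class sizes.}
\medskip

Greedily choose a set $W$ consisting of $\lceil\beta n/1000\rceil$ sinks and $\lceil\beta n/1000\rceil$ sources of each label. Keep its vertices at distance at least $4$ from each other, from the anchors and from the inner edges.

Let $v$ be a bad vertex that is not yet on an anchor. By \ref{EP3}, it has two unused good in-neighbors in the same class, say $V_q$. Together with $v$ they form a new anchor. Place it on an unused sink in $W$ of label $q+1$ and the two neighbors of this sink, which have label $q$. Change the label of the sink to that of $v$. Doing this for all bad vertices changes at most $\gamma n$ labels.

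Put $r_p=|\phi^{-1}(p)|-|V_p|$. These four numbers are $O(\gamma n)$ and sum to zero. So the system
\[
x_p-x_{p+1}=r_p\qquad(p\in\mathbb Z_4)
\]
has a solution in non-negative integers $x_p=O(\gamma n)$, for instance the one with $x_0=\sum_p|r_p|$. For odd $p$, choose $x_p$ unused sinks of label $p$ in $W$. For even $p$, choose $x_p$ unused sources of label $p$ in $W$. Lower the label of every chosen vertex by one.

The two edges at a chosen sink become inner. The two edges at a chosen source become diagonal edges with a common tail. Label $p$ now occurs $|V_p|+r_p-x_p+x_{p+1}=|V_p|$ times, so \ref{P1} holds. Conditions \ref{P2}--\ref{P4} hold by construction. Only $O(\gamma n)$ vertices lie on anchors or on edges that are not forward, so \ref{P5} holds too.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have shown that, for large $\ell$, a $C_\ell$-factor has exactly the same threshold as a directed Hamilton cycle. This fails for some small $\ell$. For $\ell=3$, Keevash and Sudakov \cite{KS} gave tournaments of semi-degree $n/2-O(1)$ without a $C_3$-factor. For $\ell=5$, take the regular tournament on five vertices. Replace its vertices by independent sets of sizes $n/5+1$, $n/5-1$, $n/5$, $n/5$ and $n/5$. A copy of $C_5$ meets each set at most once, so there is no $C_5$-factor, although the minimum semi-degree is at least $2n/5-1$. Hence $\ell_0\ge6$ in Corollary~\ref{cor:main}.

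\begin{question}
Is $\lceil(3n-4)/8\rceil$ the threshold for a $C_\ell$-factor for every $\ell\ge6$ and all large $n\in\ell\mathbb N$?
\end{question}

The lower bound in Proposition~\ref{prop:lower} holds for every orientation, but we have shown it to be sharp only when there are at most $cn$ sinks. We do not know how many sinks are needed before another construction takes over.

\appendix
\section{Proofs of Propositions \ref{prop:lower} and \ref{prop:anti}}

Both constructions use disjoint sets $V_0,\dots,V_3$ of sizes $n_0,\dots,n_3$, with all edges from $V_p$ to $V_{p+1}$ for $p\in\mathbb Z_4$. A tournament on $m$ vertices is \emph{semi-regular} if its minimum semi-degree is $\lfloor(m-1)/2\rfloor$.

\begin{proof}[\textbf{Proof of Proposition \ref{prop:lower}}]
Put $\sigma=\sigma(F)\le n/2$ and $\delta=\lceil(3n-4-3\sigma)/8\rceil-1$. Let
\[
n_1=n-2\delta,\qquad n_3=n_1-\sigma-1,\qquad n_0=2(\delta-n_3)+1,\qquad n_2=n-n_0-n_1-n_3.
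\]
The inequality $8\delta\le3n-5-3\sigma$ is equivalent to $n_2\ge n_0$. Each of $n_0,n_2,n_3$ is $(n-\sigma)/4+O(1)$. The numbers $\delta-n_0$ and $\delta-n_2$ are positive and sum to $n_3$.

Place semi-regular tournaments on $V_0$ and $V_2$. Orient all pairs between $V_1$ and $V_3$ so that each vertex of $V_1$ has $\delta-n_0$ in-neighbors and $\delta-n_2$ out-neighbors in $V_3$. Do this so that, for some set of $n_3$ vertices of $V_1$, the edges from this set to $V_3$ form a regular bipartite graph. Then each vertex of $V_3$ has at least $\delta-n_0$ out-neighbors and at least $\delta-n_2$ in-neighbors in $V_1$. The resulting oriented graph $G$ has $\delta^0(G)\ge\delta$ and no special edge.

Suppose that $F$ is a spanning subgraph of $G$. Since $\Out(u)=\In(v)$ for every edge $uv$ of $F$, we have $\sum_v\bigl(d_F^+(v)\Out(v)-d_F^-(v)\In(v)\bigr)=0$. Subtracting this from $n_1-n_3=\sum_v(\Out(v)-\In(v))$ gives
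\[
n_1-n_3=\sum_{v\text{ sink}}\bigl(\In(v)+\Out(v)\bigr)-\sum_{v\text{ source}}\bigl(\In(v)+\Out(v)\bigr).
\]
Consider a run with $a$ sinks and $b$ sources. The in-sides of its sinks and the out-sides of its sources all equal the same $j\in\{0,1\}$. So the run contributes at most $a(j+1)-bj=a+j(a-b)$. This is at most $a+1$ for a heavy run and at most $a$ for any other run. By \eqref{eq:sigma}, $n_1-n_3\le\sigma$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:anti}}]
Put $\delta=\lceil3n/8\rceil-1$, and let
\[
n_1=n_3=n-2\delta,\qquad n_0=2(\delta-n_1),\qquad n_2=n-1-n_0-2n_1.
\]
Since $3n-8\le8\delta\le3n-1$, we have $n_2\ge n_0\ge n/4-6$. Add one more vertex $z$, and place semi-regular tournaments on $V_0\cup\{z\}$ and on $V_2\cup\{z\}$. Add all edges from $z$ to $V_1$ and from $V_3$ to $z$. Orient a $(\delta-n_2)$-regular bipartite graph from $V_1$ to $V_3$. Orient its bipartite complement, which is $(\delta-n_0-1)$-regular, from $V_3$ to $V_1$. The resulting oriented graph $G$ has $\delta^0(G)\ge\delta$.

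The graph $G-z$ has no special edge, so all edges of an anti-directed path in $G-z$ have the same side. Edges of side $0$ avoid $V_2$, and edges of side $1$ avoid $V_0$. Hence every anti-directed cycle of $G$ misses $V_0$ or $V_2$, and so it has at most $3n/4+6$ vertices.
\end{proof}

\end{document}
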